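# The Loss Landscape of Deep Linear Neural Networks: Arbitrary Data and Avoidance of All Saddle Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider deep linear networks trained with the square loss. Under genericity assumptions on the data, Achour, Malgouyres and Gerchinovitz sorted the critical points into global minimizers, strict saddle points and non-strict saddle points. They left open whether the last kind can trap the dynamics. We extend their classification to arbitrary data and prove that, for gradient flow, it cannot. For every depth, all widths and every data set, gradient flow converges exponentially fast to a global minimizer unless it starts in a set of Hausdorff codimension at least one. This establishes the conjecture of Chitour, Liao and Couillet and of Bah, Rauhut, Terstiege and Westdickenberg. The proof combines a curvature inequality for linear networks with an avoidance theorem for arbitrary polynomials. It relies on the recent solution of the non-oscillation conjecture for gradient trajectories.

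## 1. Introduction

Neural networks are trained by gradient methods on non-convex objectives. Even for linear networks, it has not been known whether a randomly initialized gradient flow reaches a global minimum. The obstacle is not spurious local minima, of which there are none. It is a family of flat saddle points that appears from depth three on. This paper locates these points for arbitrary data and shows that they are almost surely avoided.

### 1.1 Reminder: Saddle Points and Their Basins

Let $f$ be smooth on $\mathbb R^n$, and let $\lambda_-(x)=\max\{0,-\lambda_{\min}(\nabla^2f(x))\}$ be its *negative curvature* at $x$.

- A critical point $p$ is a **second-order critical point** if $\lambda_-(p)=0$.
- It is a **saddle point** if it is not a local extremum. The saddle point is **strict** if $\lambda_-(p)>0$, and **non-strict** otherwise.
- A local minimizer $p$ is **nondegenerate** if the local minimizers near $p$ form a manifold whose tangent space at $p$ is $\operatorname{Ker}\nabla^2f(p)$.
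- The **basin** of a set is the set of initial points whose trajectory under $\dot x=-\nabla f(x)$ converges to a point of that set.

### 1.2 On the Need to Go Beyond Order 2

Strict saddle points have a negligible basin (Lee et al., 2016; Bah et al., 2022). Non-strict ones need not: for $f(x)=x^3$ the origin attracts a half-line. A second-order classification therefore does not decide where training ends.

We look instead at the Hessian *along the trajectory*. The negative curvature may vanish in the limit, but we show that a negative curvature of order $1/t$ is enough to make the trajectory exceptional.

### 1.3 Related Works on Linear Networks

**Landscape.** The absence of spurious local minima goes back to Baldi and Hornik (1989) and Kawaguchi (2016). Lejay et al. (2026) obtain it assuming only that the inputs have full rank. Zhou and Liang (2018) describe first-order critical points for arbitrary data.

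The closest work is Achour, Malgouyres and Gerchinovitz (2024), cited below as AMG. They characterize non-strict saddle points by a rank condition. They assume that $d_y\le d_x\le m$, that $XX^T$ is invertible, that $XY^T$ has full rank, and that $YX^T(XX^T)^{-1}XY^T$ has distinct eigenvalues.

**Dynamics.** Chitour et al. (2018) and Bah et al. (2022) conjectured that gradient flow almost surely converges to a global minimizer, and proved it for two layers. See Zhang and Peyré (2026) for recent work on two layers. For deeper networks, Bah et al. show that the limit almost surely solves a rank-constrained regression problem, possibly of too small a rank.

Other results restrict the initialization or the widths (Arora et al., 2019; Du and Hu, 2019; Eftekhari, 2020; Chen et al., 2022). Achour, Hryniewicz and Westdickenberg (2025) show by a blow-up that certain non-strict saddle points are avoided. They need the leading Taylor term to have isolated critical points on the sphere, and those with nonnegative value to be unstable.

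**Gradient trajectories.** Kurdyka, Mostowski and Parusiński (2000) proved that the secants of an analytic gradient trajectory converge. The stronger non-oscillation conjecture of Kurdyka and Moussu was proved by Ding (2026), and for definable potentials in arXiv:2612.33902.

### 1.4 Summary of Contributions

- We remove every assumption from the classification of AMG (Theorem 1).
- We prove the conjecture for every architecture and data set, with an exponential rate and an optimal bound on the dimension of the exceptional set (Theorem 2).
- We prove a curvature inequality for linear networks (Proposition 3) and an avoidance theorem for polynomials (Theorem 4).

Theorems 2 and 4 use the non-oscillation theorem, whose proofs are preprints of December 2026. Theorem 1 and Proposition 3 do not depend on it.

### 1.5 Outline of the Paper

Section 2 gives the setting and the results we quote. Section 3 states the main results, and Section 4 derives Theorem 2 from the others. The remaining proofs are in the appendices.

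## 2. Setting

**Model and notation.** Let $H\ge2$ and $\mathbf W=(W_H,\dots,W_1)$, with $W_h\in\mathbb R^{d_h\times d_{h-1}}$, $d_0=d_x$ and $d_H=d_y$. Let $n$ be the number of weights. We write $W_{i:j}=W_i\cdots W_j$, an empty product being the identity. For **arbitrary** $X\in\mathbb R^{d_x\times m}$ and $Y\in\mathbb R^{d_y\times m}$, set
$$L(\mathbf W)=\|W_{H:1}X-Y\|^2,\qquad \Sigma_{XY}=XY^T,\qquad r_*=\min(\operatorname{rk}\Sigma_{XY},d_1,\dots,d_{H-1}).$$
Norms are Euclidean (Frobenius) unless indicated. Gradient flow is $\dot{\mathbf W}=-\nabla L(\mathbf W)$.

**Quoted results.** In (R2) and (R3), $f$ is a polynomial and $x(t)$ is a solution of $\dot x=-\nabla f(x)$ converging to a point $p$.

- **(R1)** (Bah et al., 2022.) Every trajectory of the gradient flow of $L$ converges to a critical point. They assume $XX^T$ invertible. The general case follows by restricting $W_1$ to the column space of $X$, since $W_1$ stays constant on its orthogonal complement.
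- **(R2)** (Łojasiewicz, 1984.) For some $a,C>0$ and all large $t$, $\|x(t)-p\|\le C\min\{t^{-a},(f(x(t))-f(p))^a\}$.
- **(R3)** (Ding, 2026.) For every polynomial $h$, the sign of $h(x(t))$, in $\{-1,0,1\}$, is constant for large $t$.
- **(R4)** (Kurdyka and Parusiński, 2006.) For each $N$ there is $M=M(N)$ with the following property. Every semialgebraic family $(Z_a)$ of subsets of $\mathbb R^N$ is a finite union of semialgebraic families $(Z^i_a)$ such that any $z,z'\in Z^i_a$ are joined in $Z^i_a$ by a path of length at most $M\|z-z'\|$.
- **(R5)** (Gabriel, 1972.) A finite chain of linear maps between finite-dimensional spaces is a direct sum of *intervals*. An interval is a chain that is one-dimensional on consecutive layers, with identity maps between them, and zero elsewhere.

**The field of a trajectory.** Apply (R3) to $f(x)+s^4/8$ and its trajectory $(x(t),t^{-1/2})$. It follows that every semialgebraic condition on $(t,x(t))$ is eventually true or eventually false.

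The germs at $+\infty$ of rational functions of $(t,x(t))$ thus form an ordered field stable under differentiation, that is, a Hardy field. Its real closure $\mathcal K$ is again a Hardy field (Rosenlicht, 1983). In particular, every element of $\mathcal K$ has a limit in $[-\infty,+\infty]$, and symmetric matrices over $\mathcal K$ have orthonormal eigenbases over $\mathcal K$. This way of using non-oscillation is classical (Cano et al., 2005).

## 3. Main Results

### 3.1 Classification of the Critical Points for Arbitrary Data

Let $\mathbf W$ be a critical point and $r=\operatorname{rk}(W_{H:1}X)$. We call $\mathbf W$ **rank-optimal** if $W_{H:1}$ minimizes $\|RX-Y\|^2$ among matrices $R$ with $\operatorname{rk}(RX)\le r$. Following AMG, we call it **tightened** if, for all $H\ge i>j\ge1$, at least one of the matrices
$$W_{j-1:1}\,\Sigma_{XY}\,W_{H:i+1},\qquad W_{i-1:j+1}$$
has rank $r$.

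**Theorem 1 (Classification).** *Every critical point $\mathbf W$ of $L$ satisfies $r\le r_*$. Moreover:*

1. *If $\mathbf W$ is not rank-optimal, it is a strict saddle point.*
2. *If $\mathbf W$ is rank-optimal and $r=r_*$, it is a global minimizer.*
3. *If $\mathbf W$ is rank-optimal and $r<r_*$, it is a saddle point. It is non-strict if and only if it is tightened.*

The proof is in Appendix B.

### 3.2 Almost Sure Convergence to a Global Minimizer

**Theorem 2 (Global convergence).** *There is a set $\mathcal E\subset\mathbb R^n$ of Hausdorff dimension at most $n-1$ such that gradient flow, started at any point outside $\mathcal E$, converges exponentially fast to a nondegenerate global minimizer of $L$.*

In particular, the basin of the set of all saddle points has Lebesgue measure zero. The rate of convergence depends on the initial point.

The bound $n-1$ is attained at every depth. For $L=(w_H\cdots w_1-1)^2$, consider the hypersurface $\{w_1=-w_2,\ w_h>|w_1|\text{ for }h\ge3\}$. It is invariant, by symmetry and conservation of $w_h^2-w_1^2$, and $L\ge1$ on it.

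### 3.3 Negative Curvature Along Trajectories

Theorem 2 rests on two results. The first says that, near a second-order critical point, an excess of loss that the gradient does not explain forces negative curvature.

**Proposition 3 (Curvature inequality).** *Let $\mathbf W^*$ be a second-order critical point of $L$. There is $C>0$ such that, for $\mathbf W$ near $\mathbf W^*$, with $\varrho=\|\mathbf W-\mathbf W^*\|$ and $g=\|\nabla L(\mathbf W)\|$,*
$$L(\mathbf W)-L(\mathbf W^*)\le C\big(\varrho^2\lambda_-(\mathbf W)+g^2+\varrho^2g\big).$$

The second extends strict saddle avoidance to curvature that vanishes in the limit.

**Theorem 4 (Avoidance).** *Let $f$ be a polynomial on $\mathbb R^n$. The initial points whose trajectory under $\dot x=-\nabla f(x)$ converges and satisfies $\limsup_{t\to\infty}t\,\lambda_-(x(t))>0$ form a set of Hausdorff dimension at most $n-1$.*

They are proved in Appendices C and D.

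### 3.4 Comparison with the State of the Art

**Landscape.** Under the assumptions of AMG, $r_*$ is the smallest width, and rank-optimality means that their index set is $\{1,\dots,r\}$. Theorem 1 then reduces to their main theorem.

Theorem 1 also excludes spurious local minima for all data, in agreement with Lejay et al. (2026). The literature review of AMG reports that degenerate data can create such minima, but degenerate saddle points can be deceptive. Take $X=I_2$, $Y=\operatorname{diag}(0,1)$ and $\mathbf W=(e_1,0,e_1^T)$. This point is a local minimizer along every line. Yet the loss drops along the curve $W_3=W_1^T=(1,s)^T$, $W_2=s^2$.

**Dynamics.** To our knowledge, the conjecture was open for general widths at every depth $H\ge3$, even under the assumptions of AMG. Unlike the blow-up criterion of Achour, Hryniewicz and Westdickenberg (2025), our argument needs no hypothesis on the leading Taylor term.

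### 3.5 Perspectives

Theorem 2 concerns gradient flow. We do not prove its analogue for gradient descent with a fixed step, for which our method would need a discrete version of (R3). Nor do we bound the time spent on plateaus, which can be exponential in the depth (Shamir, 2019).

## 4. Proof of Theorem 2

By (R1), each trajectory converges to a critical point $\mathbf W^*$. If $\lambda_-(\mathbf W^*)>0$, then $t\lambda_-(\mathbf W(t))\to\infty$ and Theorem 4 applies. It remains to treat second-order critical limits, according to the speed of convergence.

### 4.1 Slow Convergence

Suppose that the convergence is not exponential. Then
$$\varrho=\|\mathbf W-\mathbf W^*\|,\qquad g=\|\dot{\mathbf W}\|,\qquad e=L(\mathbf W)-L(\mathbf W^*)$$
are positive elements of $\mathcal K$, and $\dot e=-g^2$.

The unit vector $(\mathbf W-\mathbf W^*)/\varrho$ converges. By l'Hôpital's rule, $\dot{\mathbf W}/\dot\varrho$ has the same limit, so $g\sim-\dot\varrho$. The ratio $g/\varrho$ has a limit, which must be $0$ because the convergence is not exponential.

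Apply l'Hôpital's rule to $-\log\varrho/\log t$ and to $\log e/\log\varrho$. With (R2), this gives
$$\lim\frac{tg}{\varrho}\ge a,\qquad \lim\frac{\varrho g}{e}\le\frac1a .$$
For large $t$, Proposition 3 now yields
$$\tfrac a2\,\varrho g\le e\le C\varrho^2\lambda_-+o(\varrho g).$$
Hence $t\lambda_-(\mathbf W(t))\ge a^2/(8C)$ for large $t$. By Theorem 4, these trajectories start in a set of dimension at most $n-1$.

### 4.2 Exponential Convergence

**Proposition 5.** *Let $f$ be a polynomial on $\mathbb R^n$. The initial points whose trajectory converges exponentially fast to a second-order critical point other than a nondegenerate local minimizer form a set of Hausdorff dimension at most $n-1$.*

The proof is in Appendix E. Outside the exceptional sets of Theorem 4 and Proposition 5, the trajectory therefore converges exponentially fast to a nondegenerate local minimizer. By Theorem 1, this minimizer is global. ∎

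## 5. Conclusion

The rank conditions of AMG describe the second-order landscape of a linear network for all data. The non-strict saddle points they single out can slow gradient flow, but they trap it only from a negligible set of initial points. A trajectory that approaches one of them slowly meets negative curvature of order at least $1/t$, and this makes it unstable.

## Appendix A. Structure Near a Critical Point

### A.1 Normalization

If $X=0$, then $L$ is constant. Otherwise, let $X=U\Delta V^T$ be a thin singular value decomposition. Replace $W_1$ by $W_1U\Delta$ and set $T=YV$. Up to an additive constant,
$$L(\mathbf W)=\|\pi-T\|^2,\qquad \pi=W_{H:1}.$$

This substitution is linear and onto, so it preserves the nature of critical points. It preserves the ranks in Theorem 1, with $T^T$ in place of $\Sigma_{XY}$. It also suffices to prove Proposition 3 after the substitution. The same holds for orthogonal changes of basis in layers $0$ and $H$, and for arbitrary ones in hidden layers. Appendices A to C use this normalization.

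The formulas for the gradient give
$$2(\pi-T)\pi^T=(\nabla_{W_H}L)W_H^T,\qquad 2\pi^T(\pi-T)=W_1^T\nabla_{W_1}L.\tag{1}$$
Fix a critical point $\mathbf W^*$, with product $\pi^*$ of rank $r$. By (1), in suitable orthonormal bases,
$$\pi^*=\operatorname{diag}(D,0),\qquad T=\operatorname{diag}(D,T'),$$
where $D$ is a positive diagonal $r\times r$ matrix. We write $\pi_{11},\pi_{12},\pi_{21},\pi_{22}$ for the blocks of $\pi$, and $J=\operatorname{diag}(I_r,0)$. Empty blocks are allowed.

### A.2 Splitting Off the Learned Part

For $\mathbf W$ near $\mathbf W^*$ and $0\le h\le H$, set
$$\Pi_h=W_{h:1}\operatorname{diag}(\pi_{11}^{-1},0)\,W_{H:h+1}.$$
These are projectors of rank $r$, and $\Pi_hW_h=W_h\Pi_{h-1}$. Choose bases of the hidden layers so that every $\Pi_h$ equals $J$ at $\mathbf W^*$.

Put $B_h=\Pi_hJ+(I-\Pi_h)(I-J)$. This matrix is analytic in $\mathbf W$, equals $I$ at $\mathbf W^*$, and satisfies $B_hJ=\Pi_hB_h$. Therefore
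$$W_h=B_h\operatorname{diag}(K_h,Z_h)B_{h-1}^{-1},\tag{2}$$
with $K_h$ invertible of size $r$. At $\mathbf W^*$, the differential $dB_h=d\Pi_h(2J-I)$ is block off-diagonal. Hence $dZ_h$ is the lower right block of $dW_h$ at that point.

Direct computation gives
$$B_H=\begin{pmatrix}I&0\\ \pi_{21}\pi_{11}^{-1}&I\end{pmatrix},\qquad B_0^{-1}=\begin{pmatrix}I&\pi_{11}^{-1}\pi_{12}\\0&I\end{pmatrix}.$$
With $S=Z_{H:1}$, it follows that
$$\pi=R+\operatorname{diag}(0,S),\qquad R=\Pi_H\pi=\pi\Pi_0=\begin{pmatrix}\pi_{11}&\pi_{12}\\ \pi_{21}&\pi_{21}\pi_{11}^{-1}\pi_{12}\end{pmatrix}.\tag{3}$$
Varying the $Z_h$ in (2), with $B_h$ and $K_h$ held fixed, changes $S$ and leaves $R$ unchanged.

### A.3 The Residual Network

Let $\mathbf Z^*$ be the value of $\mathbf Z=(Z_h)$ at $\mathbf W^*$. Its product is zero. Decompose it into intervals by (R5); Lehalleur and Rimányi (2024) use this decomposition to study linear networks. No interval contains both $0$ and $H$, so the intervals fall into three classes:

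- $P$, those containing $0$;
- $Q$, those containing $H$;
- $N$, the others.

For a perturbation $\delta=(\delta_h)$, let $\delta^{ab}$ be its part mapping class $a$ into class $b$. The differential of the product at $\mathbf Z^*$ is
$$\mathcal D\delta=\sum_hZ^*_{H:h+1}\delta_hZ^*_{h-1:1}=\mathcal D\delta^{PQ}.$$

For endomorphisms $\eta=(\eta_0,\dots,\eta_H)$ of the layers, write $\eta\cdot\mathbf Z=(\eta_hZ_h-Z_h\eta_{h-1})_h$. Call $\eta$ *internal* if $\eta_0=\eta_H=0$.

**Lemma 6.** *Each of $\delta^{NP},\delta^{QP},\delta^{QN}$ has the form $\eta\cdot\mathbf Z^*$ with $\eta$ internal. So does $\delta^{PQ}$ if $\mathcal D\delta=0$.*

*Proof.* Consider the component from an interval $I$ to an interval $I'$. It consists of scalars $\delta_h$, where $h$ ranges over $\{h:h-1\in I,\ h\in I'\}=\{h_0,\dots,h_1\}$. We must solve $\delta_h=\eta_h-\eta_{h-1}$. The unknown $\eta_h$ is free if $h\in I\cap I'\setminus\{0,H\}$, and is zero otherwise.

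The unknowns with $h_0\le h<h_1$ are always free. The system is therefore solvable if $\eta_{h_0-1}$ is free, or if $\eta_{h_1}$ is free, or if $\sum_h\delta_h=0$.

The first case occurs when $0\in I'\setminus I$. The second occurs when $H\in I\setminus I'$. When $0\in I$ and $H\in I'$, the sum $\sum_h\delta_h$ is an entry of $\mathcal D\delta$. ∎

## Appendix B. Proof of Theorem 1

The forms of $T$ and of $W_h^*$ show that $r\le r_*$. Since $L$ is convex in each $W_h$, it is subharmonic. It therefore has no local maximizer unless it is constant.

**The Hessian.** Let $\ell^*(\mathbf Z)=\|Z_{H:1}-T'\|^2$. By (3),
$$L=q+\ell^*(\mathbf Z)+O(\|\mathbf W-\mathbf W^*\|^3),$$
where
$$q=\|\pi_{11}-D\|^2+\|\pi_{12}\|^2+\|\pi_{21}\|^2-2\langle T',\pi_{21}D^{-1}\pi_{12}\rangle .$$

The map $\mathbf W\mapsto(\pi_{11},\pi_{12},\pi_{21},\mathbf Z)$ is a submersion at $\mathbf W^*$. Indeed, the lower right blocks prescribe $d\mathbf Z$. The first block row of $dW_1$ and the lower left block of $dW_H$ then prescribe the rest. So $\mathbf Z^*$ is critical for $\ell^*$, and $\nabla^2L(\mathbf W^*)\succeq0$ if and only if both $q\ge0$ and $\nabla^2\ell^*(\mathbf Z^*)\succeq0$.

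Pair the $i$-th row of $\pi_{12}$ with the $i$-th column of $\pi_{21}$. This shows that $q\ge0$ exactly when $\|T'\|_{\rm op}\le D_{ii}$ for all $i$. By the Eckart–Young theorem, this condition is rank-optimality. Item 1 follows.

Next, $\nabla^2\ell^*(\mathbf Z^*)[\delta,\delta]=2\|\mathcal D\delta\|^2-4\mathcal B(\delta)$, where
$$\mathcal B(\delta)=\sum_{i>j}\operatorname{tr}\big(Z^*_{j-1:1}T'^TZ^*_{H:i+1}\,\delta_i\,Z^*_{i-1:j+1}\,\delta_j\big).$$
We claim that
$$\nabla^2\ell^*(\mathbf Z^*)\succeq0\iff\mathcal B\equiv0.\tag{4}$$

The implication from right to left is clear. Conversely, suppose that the Hessian is positive semi-definite.

- On the subspace $\{\delta^{PQ}=0\}$ it equals $-4\mathcal B$. This subspace is a product over layers, and $\mathcal B$ has zero diagonal blocks. The restriction thus has trace zero, so it vanishes.
- By semi-definiteness, this subspace lies in the kernel of the Hessian. Hence the mixed terms of $\mathcal B$ between $\delta^{PQ}$ and $\delta-\delta^{PQ}$ vanish.
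- Finally $\mathcal B(\delta^{PQ})=0$, because $\mathbf Z^*$ maps class $Q$ into itself.

This proves (4).

Now $\mathcal B\equiv0$ if and only if, for all $i>j$, one of $Z^*_{j-1:1}T'^TZ^*_{H:i+1}$ and $Z^*_{i-1:j+1}$ is zero. These are the lower right blocks of the two matrices in the definition of tightenedness. Those matrices are block diagonal, with invertible upper left blocks of size $r$. So $\mathcal B\equiv0$ exactly when $\mathbf W^*$ is tightened.

**Minimality.** If $r=r_*$, then either $T'=0$ or no product has rank above $r$. This gives item 2.

If $r<r_*$, then $T'\ne0$ and every layer of $\mathbf Z^*$ has positive dimension. We move within a level set, as in Laurent and von Brecht (2018). Let $j$ be the least index with $Z^*_{j:1}=0$.

If $j>1$, multiply $Z_1^*$ on the right by a matrix close to $I$ so that $Z_{j-1:1}T'^T\neq0$. Then perturb $Z_{j+1},\dots,Z_H$ slightly so that $Z_{j-1:1}T'^TZ_{H:j+1}\ne0$. The product is still zero, so $\ell^*$ is unchanged, but $\nabla_{Z_j}\ell^*\neq0$.

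Hence $\mathbf Z^*$ is not a local minimizer of $\ell^*$. Varying only the lower right blocks shows that $\mathbf W^*$ is not a local minimizer of $L$. With the analysis of the Hessian, this proves item 3. ∎

## Appendix C. Proof of Proposition 3

All implied constants depend only on $\mathbf W^*$ and the data. Fix $\mathbf W$ near $\mathbf W^*$ and set
$$\tilde T=T'-\pi_{21}\pi_{11}^{-1}\pi_{12}=T'+O(\varrho^2),\qquad \ell(\mathbf Z')=\|Z'_{H:1}-\tilde T\|^2,\qquad G=2(S-\tilde T).$$
By (2) and (3), $\ell$ is, up to a constant, the composition of $L$ with an affine map whose linear part is bounded. Thus $\Gamma=\nabla\ell(\mathbf Z)$ satisfies
$$\|\Gamma\|=O(g),\qquad \nabla^2\ell(\mathbf Z)\succeq-C\lambda_-(\mathbf W)\,I.\tag{5}$$

**Step 1: $L(\mathbf W)-L(\mathbf W^*)\le\langle G,S\rangle+O(g^2)$.** By (3),
$$L(\mathbf W)=\|R-T\|^2+\langle G,S\rangle-\|S\|^2.$$
By (1) and (3),
$$\epsilon:=\|(R-T)R^T\|+\|R^T(R-T)\|=O(g+\varrho\|S\|).$$

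Let $\Omega$ be the orthogonal projector onto the column space of $R$. It is close to $J$. The nonzero singular values of $R$ are bounded below, so $R-\Omega T=O(\epsilon)$. Consequently,
$$(I-\Omega)TT^T\Omega=(I-\Omega)(T-R)R^T+O(\epsilon)=O(\epsilon).$$

Let $E_a$ be the projectors onto the eigenspaces of $TT^T$. The last estimate gives $E_a\Omega E_b=O(\epsilon)$ for $a\ne b$. Hence
$$(E_a\Omega E_a)^2-E_a\Omega E_a=O(\epsilon^2).$$
So $\operatorname{tr}(E_a\Omega)$ is within $O(\epsilon^2)$ of an integer. Since $J$ commutes with $TT^T$ and $\Omega$ is close to $J$, this integer is $\operatorname{tr}(E_aJ)$. Therefore
$$\|R-T\|^2=\|R-\Omega T\|^2+\operatorname{tr}\big((I-\Omega)TT^T\big)=L(\mathbf W^*)+O(\epsilon^2).$$
For small $\varrho$, the term $O(\varrho^2\|S\|^2)$ is absorbed by $-\|S\|^2$. This proves Step 1.

**Step 2: a balance equation.** Let $\delta=\mathbf Z-\mathbf Z^*=O(\varrho)$ and $\varphi_{ab}=\langle\Gamma,\delta^{ab}\rangle$. For every $\eta$, telescoping gives
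$$\langle\Gamma,\eta\cdot\mathbf Z\rangle=\langle G,\eta_HS-S\eta_0\rangle.\tag{6}$$
For internal $\eta$, it follows that $\langle\Gamma,\eta\cdot\mathbf Z^*\rangle=O(g\varrho\|\eta\|)$. By Lemma 6 and finite-dimensional linear algebra,
$$\varphi_{NP},\ \varphi_{QP},\ \varphi_{QN}=O(g\varrho^2),\qquad \varphi_{PQ}=O(g\varrho^2+g\|\mathcal D\delta\|).$$

Since $\mathbf W^*$ is second-order critical, (4) gives $\nabla\ell^*(\mathbf Z)=2\mathcal D^T\mathcal D\delta+O(\varrho^2)$. We also have $\nabla\ell^*(\mathbf Z)=\Gamma+O(\varrho^2)$. Hence $\|\mathcal D\delta\|=O(g+\varrho^2)$.

Apply (6) with $\eta$ the projector onto class $P$ along the other classes, for which $\eta_0=I$ and $\eta_H=0$. We obtain
$$\langle G,S\rangle=\varphi_{PN}+\varphi_{PQ}-\varphi_{NP}-\varphi_{QP}=\varphi_{PN}+O(g^2+g\varrho^2).$$

**Step 3: a direction of negative curvature.** Let $\eta$ be the projector onto class $N$, which is internal. The product is constant along the curve $s\mapsto(e^{s\eta_h}Z_he^{-s\eta_{h-1}})_h$. Its velocity and acceleration at $s=0$ are
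$$V=\delta^{PN}+\delta^{QN}-\delta^{NP}-\delta^{NQ},\qquad \delta^{PN}+\delta^{QN}+\delta^{NP}+\delta^{NQ}.$$
Differentiating $\ell$ once and twice along this curve gives
$$\varphi_{PN}+\varphi_{QN}=\varphi_{NP}+\varphi_{NQ},\qquad \nabla^2\ell(\mathbf Z)[V,V]=-2(\varphi_{PN}+\varphi_{QN}).$$
Since $V=O(\varrho)$, (5) yields $\varphi_{PN}\le C\varrho^2\lambda_-(\mathbf W)+O(g\varrho^2)$. Combining the three steps proves the proposition. ∎

## Appendix D. Proof of Theorem 4

The difficulty is that the Hessian may have eigenvalues much larger than $1/t$, which swamp the instability in a direct comparison of two trajectories. We therefore show that the difference of two trajectories approximately solves an equation of order $n$ with scalar coefficients. The error in each coefficient is small relative to that coefficient's natural size, and the instability survives such errors.

### D.1 Notation

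Set $\tau=\log t$. In this appendix, primes and superscripts $(j)$ denote derivatives in $\tau$. Define polynomial maps by
$$\xi_0(t,x)=x,\qquad \xi_{j+1}=t\,\partial_t\xi_j-t\,(D_x\xi_j)\nabla f,$$
so that $x^{(j)}=\xi_j(t,x)$ along trajectories. Let $A_j=D_x\xi_j$ and $A=A_1=-t\nabla^2f$. Solutions of the variational equation $v'=Av$ satisfy $v^{(j)}=A_jv$, so $A_{j+1}=A_j'+A_jA$ along a trajectory.

Let $\mu=(\mu_k)$ be the eigenvalues of $A$ in nonincreasing order. Set $\nu_k=\sqrt{1+\mu_k^2}$ and $b_k=\operatorname{arsinh}\mu_k$.

Along a convergent trajectory, let $\mathcal O$ be the set of bounded elements of $\mathcal K$, and $\mathfrak m$ the set of those tending to $0$. Since derivatives have limits, $\mathcal O'\subset\mathfrak m$. Since $1\le\nu_k=O(e^\tau)$, the limit of $\nu_k'/\nu_k$ is finite. It follows that $b_k'=\mu_k'/\nu_k$ has a finite limit, and that $\mu_k'/\nu_k^2\to0$.

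For $a\in\mathbb R^n$, write
$$\prod_k(z-a_k)=\sum_jc_j(a)z^j,\qquad \prod_k\Big(z+\sqrt{1+a_k^2}\Big)=\sum_jC_j(a)z^j .$$
Then $|c_j|\le C_j$ and $C_j\le nC_{j-1}$. We say that vectors $(v_0,\dots,v_n)$ satisfy $\mathcal R(a,\varepsilon)$ if
$$\Big\|\sum_jc_j(a)v_j\Big\|\le\varepsilon\sum_jC_j(a)\|v_j\|.$$

If $\|\operatorname{arsinh}a-\operatorname{arsinh}\tilde a\|_\infty\le\rho$, then
$$|c_j(a)-c_j(\tilde a)|\le(e^{n\rho}-1)C_j(a),\qquad C_j(a)\le e^{n\rho}C_j(\tilde a).$$
So, given $\varepsilon_0>0$, there is $\rho>0$ such that for such $a,\tilde a$ and all $\varepsilon\ge\varepsilon_0$,
$$\mathcal R(a,\varepsilon)\ \Longrightarrow\ \mathcal R(\tilde a,2\varepsilon).\tag{7}$$

### D.2 An Approximate Cayley–Hamilton Identity

**Lemma 7.** *Let $\varepsilon>0$. Along a convergent trajectory, for all large $t$, the vectors $(A_jv)_j$ satisfy $\mathcal R(\mu,\varepsilon)$ for every $v\in\mathbb R^n$.*

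*Proof.* For row vectors over $\mathcal K$, put $\mathsf Dw=w'+wA$. The rows of $A_j$ are the $\mathsf D^je_i$. Let $M_j$ be the $\mathcal O$-module generated by the rows of $A_0,\dots,A_j$. By the Leibniz rule,
$$\mathsf DM_j\subset M_{j+1},\qquad \mathsf D(\mathfrak mM_j)\subset\mathfrak mM_{j+1}.$$

Let $\Lambda=\sum_{j\le n}C_j(\mu)M_j$. Since $C_j\le nC_{j-1}$, this module is generated by the rows of the matrices $C_jA_j$. It therefore suffices to show that $\sum_jc_j\mathsf D^je_i\in\mathfrak m\Lambda$.

Each $e_i$ is an $\mathcal O$-linear combination of unit left eigenvectors $u$ of $A$. For $\alpha\in\mathcal O$, we have $\mathsf D^j(\alpha u)-\alpha\mathsf D^ju\in\mathfrak mM_j$. So it suffices to treat one such $u$, with $uA=\mu_ku$.

We claim that
$$\omega_j:=\mathsf D^{j+1}u-\mu_k\mathsf D^ju\in\mathfrak m\nu_kM_j .$$
This holds for $\omega_0=u'$. Next, $\omega_{j+1}=\mathsf D\omega_j+\mu_k'\mathsf D^ju$. The first term lies in $\mathfrak m\nu_kM_{j+1}$, because $\nu_k'/\nu_k\in\mathcal O$. So does the second if $\mu_k$ is bounded, because then $\mu_k'\in\mathfrak m$. If $\mu_k$ is unbounded, then $1/\nu_k\in\mathfrak m$ and $\mu_k'/\mu_k\in\mathcal O$, so
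$$\mu_k'\mathsf D^ju=\frac{\mu_k'}{\mu_k}\big(\mathsf D^{j+1}u-\omega_j\big)\in\mathfrak m\nu_kM_{j+1}.$$
The claim follows by induction.

Write $\prod_{i\ne k}(z-\mu_i)=\sum_jq_jz^j$. Then $\nu_k|q_j|\le C_j$, and therefore
$$\sum_jc_j\mathsf D^ju=\sum_jq_j\omega_j\in\mathfrak m\Lambda.\qquad∎$$

### D.3 From Tangent Vectors to Pairs of Points

**Lemma 8.** *For every $\varepsilon>0$, there are $\delta>0$ and finitely many semialgebraic sets $\mathcal S\subset(0,\infty)\times\mathbb R^n$ with the following properties.*

1. *For every convergent trajectory, $(t,x(t))$ eventually stays in one of them.*
2. *If $(t,x)$ and $(t,\tilde x)$ lie in the same $\mathcal S$ and $\|b(t,x)-b(t,\tilde x)\|_\infty\le\delta$, then $(\xi_j(t,x)-\xi_j(t,\tilde x))_j$ satisfies $\mathcal R(\mu(t,x),\varepsilon)$.*

*Proof.* Let $M\ge1$ be the constant of (R4) in dimension $n(n+1)$. Set $\varepsilon_0=\varepsilon/(4M\sqrt{n+1})$, and take $\rho$ as in (7).

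*Frozen coefficients.* Let $G_{t,a}$ be the set of $x$ such that $(A_j(t,x)v)_j$ satisfies $\mathcal R(a,2\varepsilon_0)$ for all $v$. Apply (R4) to the images of these sets under the embeddings $x\mapsto(C_j(a)\xi_j(t,x))_j$. We obtain a finite semialgebraic decomposition $G_{t,a}=\bigcup_iG^i_{t,a}$.

Consider the linear map $w\mapsto\sum_j(c_j(a)/C_j(a))w_j$. On any velocity vector $w$ of a path in the image of $G_{t,a}$, its value has norm at most $2\varepsilon_0\sqrt{n+1}\,\|w\|$. Integrating along the paths given by (R4) yields
$$x,\tilde x\in G^i_{t,a}\ \Longrightarrow\ (\xi_j(t,x)-\xi_j(t,\tilde x))_j\text{ satisfies }\mathcal R(a,\varepsilon/2).\tag{8}$$

*Choice of a common $a$.* Let $G$ be the set of $(t,x)$ such that $(A_jv)_j$ satisfies $\mathcal R(\mu(t,x),\varepsilon_0)$ for all $v$. For $u\in U=[e^{-\rho},e^\rho]^n$, define componentwise
$$a(t,x,u)=\sinh(b(t,x)+\log u).$$
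This map is semialgebraic, since $e^{b_k}=\mu_k+\nu_k$. By (7), for $(t,x)\in G$, the sets
$$U_i(t,x)=\{u\in U:x\in G^i_{t,a(t,x,u)}\}$$
cover $U$.

These sets are described by sign conditions on a fixed finite list of polynomials in $(t,x,u)$. For given $(t,x)$, multiply those that do not vanish identically in $u$. We get a nonzero polynomial in $u$ of bounded degree, and any box in $U$ on which it has no zero lies in one $U_i(t,x)$.

The unit sphere of polynomials of bounded degree is compact. So there is a finite list of closed boxes $V\subset U$, with nonempty interiors, such that each of these polynomials has no zero on some $V$. The semialgebraic sets
$$\mathcal S_{i,V}=\{(t,x)\in G:V\subset U_i(t,x)\}$$
therefore cover $G$. Item 1 follows from Lemma 7 and non-oscillation.

Choose $\delta>0$ such that each $\log V$ contains a sup-norm ball of radius $\delta$, centered at some $\log u_V$. In the situation of item 2, $a=a(t,x,u_V)$ equals $a(t,\tilde x,u)$ for some $u\in V$. Thus $x,\tilde x\in G^i_{t,a}$, and (8) and (7) give the result. ∎

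### D.4 An Invariant Cone

Fix $\gamma>0$ and $\kappa\in(0,1)$, and set $\beta=4/\kappa$. Let $\mu_1,\dots,\mu_n$ be $C^1$ functions of $\tau$ on an interval, labeled here so that
$$\nu_1\le\dots\le\nu_n,\qquad|\mu_k-\gamma|\ge\kappa\nu_k,\qquad|\mu_k'|\le\varepsilon\nu_k^2.\tag{9}$$

For a function $y(\tau)$ and a polynomial $p=\sum_jp_jz^j$, write $p[y]=\sum_jp_jy^{(j)}$. Put
$$P_k=\prod_{i\le k}(z-\mu_i),\qquad N_k=\nu_1\cdots\nu_k,\qquad w_k=\beta^k\,\frac{P_{k-1}[y]}{N_{k-1}}\quad(1\le k\le n),$$
and, with $\max\emptyset=0$,
$$m_+=e^{-\gamma\tau}\max_{\mu_k>\gamma}\|w_k\|,\qquad m_-=e^{-\gamma\tau}\max_{\mu_k<\gamma}\|w_k\| .$$

**Lemma 9.** *There is $\varepsilon=\varepsilon(n,\kappa)>0$ such that the following holds whenever (9) is satisfied and $(y^{(j)})_j$ satisfies $\mathcal R(\mu,\varepsilon)$ on the interval.*

1. *If $m_+>m_-$ at some time, this persists, and $m_+$ is nondecreasing from that time on.*
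2. *If $m_+\le m_-$ throughout, then $m_-$ is nonincreasing.*

*Proof.* Let $|w|=\max_k\|w_k\|$, and let $K$ denote constants depending only on $n$. By the ordering in (9), the coefficient of $z^j$ in $\prod_{i\le k}(z+\nu_i)$ is at most $2^kN_k/N_j$. Induction on $j$ then gives $\|y^{(j)}\|\le KN_j|w|$ for $j<n$. Consequently,
$$\nu_i\,\big\|(P_k/(z-\mu_i))[y]\big\|\le KN_k|w|\qquad(i\le k\le n).$$

For $\varepsilon\le1/2$, the relation $\mathcal R(\mu,\varepsilon)$ implies
$$\|P_n[y]\|\le4\varepsilon\sum_{j<n}C_j\|y^{(j)}\|\le K\varepsilon N_n|w|.$$

Differentiating,
$$(P_{k-1}[y])'=P_k[y]+\mu_kP_{k-1}[y]-\sum_{i<k}\mu_i'\,(P_{k-1}/(z-\mu_i))[y].$$
For $i<k$, both $|\mu_i'|/\nu_i$ and $|\nu_i'|/\nu_i$ are at most $\varepsilon\nu_k$. For $k<n$, we have $\beta^kP_k[y]/N_{k-1}=\nu_kw_{k+1}/\beta$. Altogether, for small $\varepsilon$ and all $k$,
$$\|w_k'-\mu_kw_k\|\le\big(\beta^{-1}+K\varepsilon\beta^n\big)\nu_k|w|\le\tfrac\kappa2\,\nu_k|w| .$$

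Hence, whenever $\|w_k\|=|w|>0$, the derivative of $e^{-\gamma\tau}\|w_k\|$ is nonzero and has the sign of $\mu_k-\gamma$. This gives item 2, and shows that $m_+$ increases as long as $m_+>m_-$. At a first later time with $m_+=m_-$, the function $m_-$ would be strictly decreasing, so it would exceed $m_+$ just before. This is impossible, which proves item 1. ∎

### D.5 Conclusion of the Proof

For a trajectory as in Theorem 4, the largest eigenvalue of $A$ has a limit in $(0,+\infty]$. Choose a rational $\gamma>0$ below this limit and different from the limits of all the $\mu_k$. Then $|\mu_k-\gamma|\ge\kappa\nu_k$ eventually, for some rational $\kappa\in(0,1)$.

By countability we may fix $\gamma$ and $\kappa$. Take $\varepsilon$ from Lemma 9, then $\delta$ from Lemma 8, and fix an arbitrary $\sigma>0$. After relabeling the eigenvalues, (9) holds for large $\tau$.

**An unstable direction.** Let $\Pi\neq0$ be the spectral projector of $A$ for the eigenvalues above $\gamma$. Its entries lie in $\mathcal O$, so $\Pi'\to0$. For a solution of $v'=Av$, set $\Phi=\langle(2\Pi-I)v,v\rangle$. For large $\tau$,
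$$\Phi'=2\gamma\Phi+2\langle|A-\gamma I|v,v\rangle+2\langle\Pi'v,v\rangle\ge(2\gamma+\kappa)\Phi .$$
Some solution $v$ therefore grows faster than $e^{\gamma\tau}$. By Lemmas 7 and 9, applied to $y=v$, it satisfies $m_+>m_-$ at all large times.

**Countably many classes.** We can now choose a large integer $\tau_0$, a set $\mathcal S$ from Lemma 8 and a vector $\alpha\in\mathbb Q^n$ such that, for $\tau\ge\tau_0$:

- (9) holds, for a fixed relabeling and fixed signs of the $\mu_k-\gamma$;
- $(t,x(t))\in\mathcal S$, and $\|\xi_j(t,x(t))\|\le1$ for $1\le j\le n$;
- $\|b'-\alpha\|_\infty\le\delta/(3\sigma)$.

We also choose an integer bounding the trajectory.

The inequality $m_+>m_-$ for $v$ at time $\tau_0$ is strict. By continuity, there are a ball containing the position at time $\tau_0$, an open double cone around a vector $v_0$, and $c>0$, all specified by rational data, with the following property. If two trajectories $x,\tilde x$ lie in the ball at time $\tau_0$ and $y=x-\tilde x$ is then in the cone, we have
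$$m_+>m_-\quad\text{and}\quad m_+\ge c\|y\|\qquad\text{at time }\tau_0.\tag{10}$$
Here $m_\pm$ are computed with the eigenvalues along $x$.

There are countably many possible choices. The flow from $t=0$ to $t=e^{\tau_0}$ is a diffeomorphism between open sets. It therefore suffices to bound the dimension of the set $E$ of positions at time $\tau_0$ of the trajectories sharing one choice.

**Counting.** Fix an integer $s\ge1$. The *code* of a trajectory is the list of integer vectors $\lfloor3(b-\alpha\tau)/\delta\rfloor$ at the times $\tau_0+i\sigma$, for $0\le i<s$. Consecutive entries differ by at most $1$ in each coordinate, so there are $O(3^{ns})$ codes.

Two trajectories with the same code have values of $b$ within $\delta$ of each other on $[\tau_0,\tau_0+s\sigma]$. By Lemma 8, Lemma 9 applies to their difference $y$ on this interval. The $w_k$ are uniformly bounded, because the $\xi_j$ are. If $y$ is in the cone at time $\tau_0$, then (10) gives
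$$c\|y(\tau_0)\|\le m_+(\tau_0+s\sigma)=O(e^{-\gamma s\sigma}).$$

Cut the ball into $O(e^{(n-1)\gamma s\sigma})$ columns parallel to $v_0$, each of width $e^{-\gamma s\sigma}$. Two points of $E$ in the same column and with the same code are at distance $O(e^{-\gamma s\sigma})$. This was just shown if their difference lies in the cone, and it follows from the width of the column otherwise.

Thus $E$ is covered by $O(3^{ns}e^{(n-1)\gamma s\sigma})$ sets of diameter $O(e^{-\gamma s\sigma})$. Letting $s\to\infty$ gives
$$\dim E\le n-1+\frac{n\log3}{\gamma\sigma}.$$
The same bound holds for the countable union over all choices. Since $\sigma$ is arbitrary, Theorem 4 follows. ∎

## Appendix E. Proof of Proposition 5

Partition the critical set into finitely many connected analytic semialgebraic manifolds $\mathcal M$, on each of which $\nabla^2f$ has constant rank $k$. Tangent vectors to $\mathcal M$ lie in the kernel of the Hessian, so $\dim\mathcal M+k\le n$.

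If equality holds, Taylor's formula in the normal directions shows that every second-order critical point in $\mathcal M$ is a nondegenerate local minimizer. We may therefore assume $\dim\mathcal M+k\le n-1$.

We use the Lyapunov–Perron argument. Let $p_0\in\mathcal M$ be a second-order critical point, with Hessian $F$. Let $\Pi$ be the orthogonal projector onto the range of $F$, and let $c>0$ be smaller than every positive eigenvalue of $F$.

Consider trajectories $x(t)=p+z(t)$ with $p\in\mathcal M$, $\|p-p_0\|<\varepsilon$ and $\|z(t)\|\le\varepsilon e^{-ct}$ for all $t\ge0$. They satisfy
$$\dot z=-Fz+\Psi(p,z),\qquad \Psi(p,z)=Fz-\nabla f(p+z)+\nabla f(p).$$
For two of them, write $\Delta$ for differences and set $m=\sup_te^{ct}\|\Delta z(t)\|$. Since $D_z\Psi=O(\varepsilon)$ and $D_p\Psi=O(\|z\|)$,
$$\|\Delta\Psi\|\le C\varepsilon e^{-ct}(m+\|\Delta p\|).$$

Integrate the equation for $\Pi\Delta z$ from $0$, and the equation for $(I-\Pi)\Delta z$ from $+\infty$. This gives
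$$m\le\|\Pi\Delta z(0)\|+C'\varepsilon(m+\|\Delta p\|).$$
For small $\varepsilon$, the point $x(0)$ is thus a Lipschitz function of $(p,\Pi z(0))\in\mathcal M\times\operatorname{range}F$. Such initial points form a set of dimension at most $n-1$.

For each rational $c$, countably many of these balls cover the admissible points $p_0$. Every trajectory in the statement that converges to a point of $\mathcal M$ meets the above conditions for one such $c$ and one such ball, after an integer time shift. ∎
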